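\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\ee{{\varepsilon}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\SL{\mathrm{SL}}
\def\ca{{\mathfrak a}}
\def\cb{{\mathfrak b}}
\def\cc{{\mathfrak c}}
\def\cd{{\mathfrak d}}
\def\po{{\boldsymbol P}}
\def\ei{{\boldsymbol E}}
\def\bs{\backslash}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Multiple Poincar\'e series and products of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

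\begin{document}
\maketitle

\begin{abstract}\noindent
The double Eisenstein series of Diamantis and O'Sullivan is a sum over pairs of cusps, and is a kernel for products of two $L$-functions. We study the corresponding Poincar\'e series over $r$-tuples of cusps, for every $r\geq 2$ and every Fuchsian group of the first kind with a cusp. These series and their non-holomorphic analogs continue meromorphically in all their variables, with poles on explicit hyperplanes. For the modular group, their iterated residues are kernels for products of $r$ $L$-functions. The case $r=2$ settles two continuation problems posed by Diamantis and O'Sullivan.
\end{abstract}

\section{Introduction}
Certain products of two critical values of the $L$-function of a Hecke eigenform $f$ are Petersson inner products of $f$ with explicit modular forms. Rankin \cite{R} found such a formula using a product of two Eisenstein series, and Zagier \cite{Za} obtained more using Rankin-Cohen brackets. Diamantis and O'Sullivan \cite{DO} reached arbitrary complex arguments. For $\G=\SL(2,\Z)$, with $B$ its subgroup of translations and $j(\g,z)=c_\g z+d_\g$, they defined the \emph{double Eisenstein series}
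\begin{equation}\label{de}
\ei_{s,k-s}(z,w)=\sum_{\substack{\g,\delta\in B\bs\G\\ c_{\g\delta^{-1}}>0}}
(c_{\g\delta^{-1}})^{w-1}\left(\frac{j(\g,z)}{j(\delta,z)}\right)^{-s}j(\delta,z)^{-k}.
\end{equation}
Their main result \cite[Theorem 2.3]{DO} concerns its completion $\ei^*$ by gamma and zeta factors. For even $k\geq 6$, this continues to a cusp form for all $(s,w)\in\C^2$, and
\begin{equation}\label{do}
\langle \ei^*_{s,k-s}(\cdot,w),f\rangle=L^*(f,s)L^*(f,w),
\end{equation}
where $L^*(f,s)=(2\pi)^{-s}\G(s)\sum_n a_f(n)n^{-s}$.

This kernel has since been extended to Hilbert modular forms by Choie and Zhang \cite{CZ} and by Zhang and Zhang \cite{ZZ}. It has been applied to non-vanishing in \cite{CKZ} and to fields of $L$-values in \cite{D}. In these works the continuation comes from the Hecke operators and the known continuation of the $L$-functions. For a general group and a single cusp, it is obtained in \cite[\S 10]{DO} by recognizing \eqref{de} as the holomorphic projection of a product of Eisenstein series. Two problems to which these arguments do not apply were left open in \cite{DO}.
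\begin{enumerate}
\item The Rankin-Cohen bracket of two Poincar\'e series leads to \eqref{de} with an extra factor $e^{2\pi i(m\g z+n\delta z)}$. Does this \emph{double Poincar\'e series} continue in $w$? See \cite[\S 6]{DO}.
\item Does the \emph{non-holomorphic} double Eisenstein series continue for a general Fuchsian group? See \cite[\S 10]{DO}.
\end{enumerate}
We know of no earlier solution to either. In a related direction, Bringmann and Nazaroglu \cite{BN} have recently continued a differently coupled pair of Eisenstein series to a half-plane beyond its region of convergence.

We answer both questions affirmatively, as the first case of a theorem on sums over any number $r$ of matrices $\g_1,\dots,\g_r$. Each of the $\binom r2$ determinants $c_{\g_p\g_q^{-1}}$ carries its own complex exponent, each $\g_p$ carries its own cusp and exponential factor, and the group is arbitrary. Theorems \ref{hol} and \ref{nonhol} continue these series in all variables. Theorem \ref{prod} extends \eqref{do} to products of $r$ $L$-functions. Theorem \ref{two} gives more precise information for $r=2$, including an extension of the symmetry $s\leftrightarrow w$ of \eqref{do} to groups with several cusps.

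The proof is an induction on $r$ that uses no Hecke operators. To each term we attach a point of the upper half plane, in the manner of Hermite's and Julia's reduction of binary forms (see \cite{SC}). Moving this point into a Siegel set turns the multiple series into an ordinary Poincar\'e series. Its seed only involves tuples of cusps that are not all close together, so it is assembled from shorter tuples. The remaining sums over translations are split into sectors, as in Hepp's treatment of Feynman integrals \cite{He}. We treat sums over cusps as distributions on the real line, an idea taken from the work of Miller and Schmid on the Rankin-Selberg method \cite{MS}.

\section{Statement of main results}

\subsection{Preliminaries}
Let $\G\subset\SL(2,\R)$ be a discrete group of finite covolume that contains $-1$ and has at least one cusp. Put $B=\{(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}):n\in\Z\}$ and $\G_\infty=\pm B$. The letters $\ca,\cb,\cc,\cd$ run over a fixed complete set of inequivalent cusps. Their scaling matrices $\sigma_\ca$ conjugate $\G_\infty$ to the stabilizers, and we set $\G_{\ca\cb}=\sigma_\ca^{-1}\G\sigma_\cb$. For the modular group we take $\sigma_\infty=1$ and drop the cusp from the notation.

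We write $z=x+iy\in\H$, $e(z)=e^{2\pi iz}$ and $\ee(g,z)=j(g,z)/|j(g,z)|$. Complex powers are principal, and inner products use the measure $y^{-2}dx\,dy$. A cusp form $f\in S_k(\G)$ and a Maass cusp form $u$ with eigenvalue $\lambda(1-\lambda)$ have expansions
$$
(f|_k\sigma_\ca)(z)=\sum_{n\geq1}a_{f,\ca}(n)e(nz),\qquad
u(\sigma_\ca z)=2\sqrt y\sum_{n\neq0}a_{u,\ca}(n)K_{\lambda-1/2}(2\pi|n|y)e(nx).
$$
If such a $u\neq 0$ exists with $\Re\lambda=1/2$ and $\lambda\neq1/2$, we call $\lambda$ a \emph{cuspidal parameter}. We then let $\mathcal U(\lambda)$ be an orthogonal basis of the eigenspace and set
$$
\kappa(\lambda)=\pi^{1/2-2\lambda}\G(\lambda)\G(\lambda-1/2).
$$

For $g=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\SL(2,\R)$ with $c\neq0$, put
\begin{equation}\label{bru}
\xi_g=-d/c,\quad \eta_g=a/c,\quad t_g=c^{-2},\qquad\text{so that}\qquad gz=\eta_g-\frac{t_g}{z-\xi_g}.
\end{equation}
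Selberg's Kloosterman zeta function \cite{Se} is
$$
Z_{\ca\cb}(m,n;\alpha)=\sum_{\substack{g\in\G_\infty\bs\G_{\ca\cb}/\G_\infty\\ c_g\neq0}}t_g^\alpha\, e(m\eta_g-n\xi_g)\qquad(m,n\in\Z,\ \Re\alpha>1).
$$
Let $\mathcal R$ be the set of poles of the continued resolvent $(\Delta-\alpha(1-\alpha))^{-1}$ of the Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$ on $\G\bs\H$; see \S\ref{kl}. It contains $1$. Define
$$
\mathcal S=\{\lambda-n:\ \lambda\in\mathcal R\cup\{1/2\},\ n\in\Z_{\geq0}\}.
$$
This is a closed discrete subset of the half-plane $\Re\alpha\leq1$.

\subsection{Holomorphic multiple Poincar\'e series}
Fix $r\geq2$ and put $R=\{1,\dots,r\}$. Fix also cusps $\ca_1,\dots,\ca_r$, not necessarily distinct, and integers $m_1,\dots,m_r\geq0$. Our variables are $\nu=(\nu_{pq})_{0\leq p<q\leq r}$, and we write $\nu_{qp}=\nu_{pq}$ and $s_p=\nu_{0p}$. Let $V_k$ be the affine hyperplane $s_1+\dots+s_r=k$. The symbol $\sum^+$ denotes the sum over all
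$$
\g_p\in B\bs\sigma_{\ca_p}^{-1}\G\quad(p\in R)\qquad\text{with}\qquad c_{pq}:=c_{\g_p\g_q^{-1}}>0\quad(1\leq p<q\leq r).
$$

\begin{defin}
For even $k\geq4$ and $\nu\in V_k$, the \emph{multiple Poincar\'e series} is
\begin{equation}\label{mp}
\po_k(z;\nu)=\sideset{}{^+}\sum j(\g_r,z)^{-k}\prod_{1\leq p<q\leq r}c_{pq}^{-\nu_{pq}}\
\prod_{p=1}^{r-1}\left(\frac{j(\g_p,z)}{j(\g_r,z)}\right)^{-s_p}\prod_{p=1}^r e(m_p\g_pz).
\end{equation}
\end{defin}

Two kinds of linear forms govern its poles. For a nonempty set $I\subseteq R$ and $p\in I$, put
$$
\rho_p^I=\sum_{0\leq q\leq r,\ q\notin I}\nu_{pq},\qquad \alpha_I=\frac12\sum_{p\in I}\rho_p^I,\qquad \alpha_p=\alpha_{\{p\}}.
$$
Next, let $\Pi$ be a partition into $|\Pi|\geq2$ blocks, either of $R\cup\{0\}$ or of this set with one nonzero element removed. Let $\nu(\Pi)$ be the sum of the $\nu_{pq}$ over the pairs $p<q$ that lie in two different blocks. Consider the hyperplanes
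\begin{gather}
\alpha_I\in\mathcal S,\label{h1}\\
\nu(\Pi)\in\{|\Pi|-1,\ |\Pi|-2,\ |\Pi|-3,\ \dots\}.\label{h2}
\end{gather}
They miss the convex domain $\Omega$ where $\Re\alpha_I>1$ and $\Re\nu(\Pi)>|\Pi|-1$ for all $I$ and $\Pi$.

\begin{theorem}\label{hol}
Let $k\geq4$ be even. The series $\po_k(z;\nu)$ converges absolutely and locally uniformly on the nonempty set $\Omega\cap V_k$. It has a meromorphic continuation to all of $V_k$, with values in $S_k(\G)$. Its poles lie on the hyperplanes \eqref{h1} with $I\neq R$ and on those hyperplanes \eqref{h2} for which $\{0\}$ is not a block of $\Pi$.
\end{theorem}

\subsection{Products of $L$-functions}
Take $\G=\SL(2,\Z)$ and all $m_p=0$. Put
$$
\beta_q=\alpha_{\{1,\dots,q\}}\quad(1\leq q\leq r),\qquad \varrho_q=\beta_{q-1}+\beta_q-\alpha_q\quad(2\leq q\leq r).
$$
Thus $\beta_1=\alpha_1$, and $\beta_r=k/2$ on $V_k$. Choose each $\mathcal U(\lambda)$ to consist of Hecke eigenforms with $a_u(1)=1$ and $a_u(-n)=\epsilon_ua_u(n)$, where $\epsilon_u=\pm1$. Set
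$$
L(u,s)=\sum_{n\geq1}\frac{a_u(n)}{n^s},\qquad L(u\times u',s)=\zeta(2s)\sum_{n\geq1}\frac{a_u(n)a_{u'}(n)}{n^s}.
$$
Given a normalized Hecke eigenform $f\in S_k(\G)$, we let the symbol $u_r$ stand for $f$ with the coefficients $a_{u_r}(n)=a_f(n)n^{(1-k)/2}$.

\begin{theorem}\label{prod}
Let $\lambda_2,\dots,\lambda_{r-1}$ be cuspidal parameters. Then
\begin{multline}\label{prodf}
\prod_{p=1}^r\zeta(2\alpha_p)\ \Res_{\beta_2=\lambda_2}\cdots\Res_{\beta_{r-1}=\lambda_{r-1}}\langle\po_k(\cdot;\nu),f\rangle
=\frac{2\G(k-1)(-2\pi i)^{\varrho_r}}{(4\pi)^{k-1}\G(\varrho_r)}\\
\times\sum_{u_2,\dots,u_{r-1}}\mathcal G_2\cdots\mathcal G_{r-1}\,
L(u_2,\alpha_2+\alpha_1-\tfrac12)\,L(u_2,\alpha_2-\alpha_1+\tfrac12)\prod_{q=3}^rL(u_{q-1}\times u_q,\alpha_q),
\end{multline}
where $u_q$ runs over $\mathcal U(\lambda_q)$ and, with $\epsilon_{u_1}=1$,
$$
\mathcal G_q=\frac{\kappa(\lambda_q)\G(1-\varrho_q)}{\langle u_q,u_q\rangle}
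\Bigl((2\pi i)^{\varrho_q-1}+\epsilon_{u_{q-1}}\epsilon_{u_q}(-2\pi i)^{\varrho_q-1}\Bigr).
$$
The successive poles are simple, and \eqref{prodf} is not identically zero.
\end{theorem}

For $r=2$ there is no residue to take and no sum. With $s=s_1$ and $w=1-\nu_{12}$, the series is \eqref{de} and $\varrho_2=s$. The two $L$-values are those of $\sum a_f(n)n^{-v}$ at $v=k-w$ and $v=k-s$. By Hecke's functional equation, \eqref{prodf} is then exactly \eqref{do}. For $r=3$ we obtain a kernel for two values of the $L$-function of a Maass form $u$ times a value of $L(u\times f,\cdot)$, the three arguments being independent.

\subsection{Double Poincar\'e series}
Return to a general group and let $r=2$. Write $\po_{\ca\cb}(s,w;m,n)$ for \eqref{mp} with cusps $\ca,\cb$, indices $m,n$ and variables $s=s_1$, $w=1-\nu_{12}$. Here
$$
\alpha_1=(s-w+1)/2,\qquad \alpha_2=(k-s-w+1)/2.
$$
Let $(\varphi_{\ca\cc}(\alpha))$ be the scattering matrix, so that the Eisenstein series of weight zero satisfy $E_\ca(z,\alpha)=\sum_\cc\varphi_{\ca\cc}(\alpha)E_\cc(z,1-\alpha)$. Put
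$$
\po^*_{\ca\cb}(s,w;m,n)=\frac{e^{\pi is/2}\,2^w\,\G(s)\G(k-s)\G(k-w)}{\G(\alpha_1)\G(\alpha_2)}\,\po_{\ca\cb}(s,w;m,n).
$$

\begin{theorem}\label{two}
Let $k\geq4$ be even.
\begin{enumerate}
\item The series $\po_{\ca\cb}(s,w;m,n)$ converges absolutely if and only if $1<\Re s<k-1$ and $\Re\alpha_1,\Re\alpha_2>1$. It continues meromorphically to $\C^2$, with poles only on the lines $\alpha_1\in\mathcal S$ and $\alpha_2\in\mathcal S$.
\item Let $f\in S_k(\G)$. For $\alpha_1$ in a bounded set and $\Re s$ sufficiently negative,
\begin{multline}\label{twof}
\langle\po_{\ca\cb}(s,w;m,n),f\rangle\\
=\frac{2\G(k-1)(-2\pi i)^s}{(4\pi)^{k-1}}\sum_{l\geq1}\frac{\overline{a_{f,\cb}(l+n)}\,l^{s-1}}{(l+n)^{k-1}}
\sum_{b\geq0}\frac{(-4\pi^2ml)^b}{b!\,\G(s+b)}Z_{\ca\cb}(m,l;\alpha_1+b).
\end{multline}
\item We have the functional equations
\begin{align}
\po^*_{\ca\cb}(s,w;m,n)&=(-1)^{k/2}\,\po^*_{\cb\ca}(k-s,w;n,m),\label{fe1}\\
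\po^*_{\ca\cb}(s,w;0,n)&=\sum_\cc\varphi_{\ca\cc}(\alpha_1)\,\po^*_{\cc\cb}(w,s;0,n).\label{fe2}
\end{align}
\end{enumerate}
\end{theorem}

No line $s=\text{constant}$ is polar, so part (i) solves the first problem of the introduction. When $m=n=0$, the substitutions in \eqref{fe1} and \eqref{fe2} generate the same group of order eight as for \eqref{do}.

\subsection{Non-holomorphic multiple Poincar\'e series}
\begin{defin}
For $k\in2\Z$, $\ell\in\C^{r-1}$ and unrestricted $\nu$, put
\begin{equation}\label{nmp}
\mathcal P_k(z;\nu,\ell)=\sideset{}{^+}\sum \ee(\g_r,z)^{-k}\prod_{1\leq p<q\leq r}c_{pq}^{-\nu_{pq}}\
\prod_{p=1}^{r-1}\left(\frac{\ee(\g_p,z)}{\ee(\g_r,z)}\right)^{-\ell_p}\prod_{p=1}^r\Im(\g_pz)^{s_p/2}e(m_p\g_pz).
\end{equation}
\end{defin}
For $\nu\in V_k$ and $\ell_p=s_p$, this is $y^{k/2}\po_k(z;\nu)$.

\begin{theorem}\label{nonhol}
The series $\mathcal P_k(z;\nu,\ell)$ converges absolutely and locally uniformly for $\nu\in\Omega$. It continues meromorphically to all $\nu$ and $\ell$, as a smooth function of $z$, with poles only on the hyperplanes \eqref{h1} and \eqref{h2}.
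\end{theorem}

Take $r=2$, $\ca_1=\ca_2=\ca$, $k=\ell=m_1=m_2=0$ and $(s_1,s_2,\nu_{12})=(2s,2s',w)$. Then $\mathcal P_0/2$ is the non-holomorphic double Eisenstein series of \cite{DO}, and we obtain the solution of the second problem.

\begin{cor}
For every $\G$, the series
$$
\mathcal E_\ca(z,w;s,s')=\sum_{\substack{\g,\delta\in\G_\infty\bs\sigma_\ca^{-1}\G\\ c_{\g\delta^{-1}}\neq0}}
\frac{\Im(\g z)^s\Im(\delta z)^{s'}}{|c_{\g\delta^{-1}}|^w}
$$
continues meromorphically to $\C^3$. Its poles lie where one of $s+w/2$, $s'+w/2$, $s+s'$ is in $\mathcal S$, or one of $2s$, $2s'$, $w+2s+2s'-1$ is in $\Z_{\leq1}$. In particular, its restriction to $w=s+s'$ is meromorphic on $\C^2$.
\end{cor}

\section{Background results}

\subsection{Meromorphic families}
All our polar sets lie in locally finite unions of hyperplanes. A \emph{denominator} is a finite product of equations of such hyperplanes. We call a family of distributions $D$ \emph{meromorphic} if the following holds for each compact set $K$, locally in the complex variables. There are a denominator $d$ and an integer $M$ such that $d\cdot D(\phi)$ is holomorphic and $O(\|\phi\|_{C^M})$ for all test functions $\phi$ supported in $K$.

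This property is local on the underlying space and is preserved by tensor products. Suppose that $\phi$ itself depends meromorphically on the complex variables and smoothly on some further real variables. Then so does $D(\phi)$. Estimates for meromorphic families are always meant locally uniformly, after multiplication by a denominator.

\subsection{Kloosterman zeta functions}\label{kl}
Let $g\in\G_{\ca\cb}$. If $c_g=0$ then $\ca=\cb$ and $g\in\G_\infty$. Otherwise $|c_g|\geq1$, by Shimizu's lemma applied to $g^{-1}(\begin{smallmatrix}1&1\\0&1\end{smallmatrix})g$, and so $t_g\leq1$. The invariant height
$$
Y(z)=\max_\ca\max_{h\in\sigma_\ca^{-1}\G}\Im(hz)
$$
has a positive lower bound. Uniformly in $z$, we have (see \cite[\S 2.6]{Iw})
\begin{equation}\label{ht}
Y(\sigma_\ca z)\leq\max(y,1/y),\qquad
\#\{h\in\G_\infty\bs\sigma_\ca^{-1}\G:\Im(hz)>1/T\}\ll1+T.
\end{equation}

We use the following theorem; see \cite{GZ} and \cite[Chapter 6]{Bo}. \emph{For each $A>0$, the resolvent $(\Delta-\alpha(1-\alpha))^{-1}$ continues meromorphically from $\Re\alpha>1$ to $\Re\alpha>1/2-A$, as a family of bounded operators $Y^{-A}L^2(\G\bs\H)\to Y^AL^2(\G\bs\H)$.} The case of a group with elliptic elements follows by restriction from a normal subgroup of finite index without them.

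The continuation of $Z_{\ca\cb}$ and its residues are classical \cite{Se,Fa}. We need polynomial dependence on $m$ and $n$ in the whole plane, so we give a proof. It uses the device of truncating a seed and applying the resolvent, as in \cite{CdV}.

\begin{prop}\label{zeta}
For each $\alpha_0\in\C$ there are integers $a,C\geq0$ and a disc about $\alpha_0$ on which all the functions $(\alpha-\alpha_0)^aZ_{\ca\cb}(m,n;\alpha)$ are holomorphic and $O((2+|m|+|n|)^C)$. We may take $a=0$ if $\alpha_0\notin\mathcal S$. At a cuspidal parameter $\lambda$ there is no pole if $mn=0$. If $mn\neq 0$, the pole is at most simple and
\begin{equation}\label{resz}
\Res_{\alpha=\lambda}Z_{\ca\cb}(m,n;\alpha)=\kappa(\lambda)|mn|^{1/2-\lambda}\sum_{u\in\mathcal U(\lambda)}\frac{\overline{a_{u,\ca}(m)}\,a_{u,\cb}(n)}{\langle u,u\rangle}.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $T=1+|m|$, put
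$$
\Psi(z)=\psi(Ty)\,e(mx)\sum_{b\geq0}\frac{(\pi my)^{2b}}{b!\,(\alpha+1/2)_b},\qquad
F(z)=\sum_{h\in\G_\infty\bs\sigma_\ca^{-1}\G}\Im(hz)^\alpha\Psi(hz).
$$
The function $\Psi$ is smooth for $y\geq0$, its poles in $\alpha$ lie in $\mathcal S$, and its derivatives of order $b$ are $O(T^b)$. For $Ty\leq1$, the seed $y^\alpha\Psi$ is a multiple of $\sqrt y\,I_{\alpha-1/2}(2\pi|m|y)e(mx)$, or is $y^\alpha$ if $m=0$. So $(\Delta-\alpha(1-\alpha))(y^\alpha\Psi)$ is supported in $1\leq Ty\leq2$. By \eqref{ht}, its Poincar\'e series $H$ is supported where $Y\ll T$ and is bounded by a power of $T$.

For $\Re\alpha>1$ the function $F$ is bounded, and hence $F=(\Delta-\alpha(1-\alpha))^{-1}H$. This continues $F$, with poles in $\mathcal S$. For large $A$ it also bounds $\|Y^{-A}F\|_2$ by a power of $T$.

Let $n\neq0$. By \eqref{bru}, the integral $\int_0^1F(\sigma_\cb z)e(-nx)\,dx$ is, apart from a possible term $y^\alpha\Psi(iy)$,
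$$
\sum_gt_g^\alpha e(m\eta_g-n\xi_g)\,\mathcal I(t_g),\qquad
\mathcal I(t)=\int_{-\infty}^\infty\Bigl(\frac y{|z|^2}\Bigr)^\alpha\Psi(-t/z)e(-nx)\,dx,
$$
where $g$ runs over the double cosets with $c_g\neq 0$. Repeated integration by parts continues $\mathcal I(t)$ to all $\alpha$. It also bounds each of its $t$-derivatives on $[0,1]$ by a polynomial in $T$ and $1/y$, for bounded $y$. Expand $\mathcal I$ by Taylor's formula to an order $M$ with $\Re\alpha_0+M>1$. The sum becomes
\begin{equation}\label{tay}
\sum_{b<M}\frac{\mathcal I^{(b)}(0)}{b!}Z_{\ca\cb}(m,n;\alpha+b)
\end{equation}
plus an absolutely convergent remainder of polynomial size. Here
$$
\mathcal I(0)=\frac{2\pi^\alpha}{\G(\alpha)}|n|^{\alpha-1/2}\sqrt y\,K_{\alpha-1/2}(2\pi|n|y).
$$
Now integrate against $\vartheta(|n|y)\,dy/y$ with $\vartheta\in C_c^\infty(0,\infty)$. The integral of $\mathcal I(0)$ is $|n|^{\alpha-1}/\G(\alpha)$ times an entire function independent of $n$, and we choose $\vartheta$ to make that function nonzero at $\alpha_0$. The integral of the Fourier coefficient of $F$ has polynomial size in $T$ and $|n|$, by \eqref{ht} and Cauchy's inequality. We may therefore solve for the term $b=0$. Induction on $M$ gives the first two assertions for $n\neq0$.

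For $n=0$ and $m\neq0$, use $Z_{\ca\cb}(m,0;\alpha)=Z_{\cb\ca}(0,-m;\alpha)$. For $m=n=0$, note that $F$ differs from $E_\ca(z,\alpha)$ by an entire function and that $\varphi_{\ca\cb}(\alpha)=\sqrt\pi\,\G(\alpha-\frac12)Z_{\ca\cb}(0,0;\alpha)/\G(\alpha)$.

Finally, let $\alpha$ tend to $\lambda$ from the right. The spectral theorem shows that the pole of $F$ is at most simple, with residue in the span of $\mathcal U(\lambda)$. For $u\in\mathcal U(\lambda)$, unfolding gives $\langle F,u\rangle=0$ if $m=0$, and otherwise
$$
\langle F,u\rangle=2\,\overline{a_{u,\ca}(m)}\int_0^\infty y^{\alpha-3/2}\Psi(iy)K_{\lambda-1/2}(2\pi|m|y)\,dy.
$$
By the expansion of $K$ at $0$, the residue of this at $\lambda$ is $\overline{a_{u,\ca}(m)}\,\G(\lambda-\frac12)(\pi|m|)^{1/2-\lambda}$. Only the term $b=0$ of \eqref{tay} can be singular at $\lambda$, and \eqref{resz} follows.
\end{proof}

\begin{cor}\label{mu}
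The distribution on $(\R/\Z)^2\times[0,1]$ given by
$$
\mu_\alpha(\phi)=\sum_{g\in\G_\infty\bs\G_{\ca\cb}/\G_\infty,\ c_g\neq0}t_g^\alpha\,\phi(\xi_g,\eta_g,t_g)
$$
is meromorphic for $\alpha\in\C$, with poles in $\mathcal S$. At a cuspidal parameter the pole is at most simple, and the residue depends only on $\phi(\xi,\eta,0)$.
\end{cor}

\begin{proof}
Apply Taylor's formula in $t$, to an order that makes the remainder converge absolutely. Expand the coefficients in Fourier series and use Proposition \ref{zeta}.
\end{proof}

\subsection{Sums over sectors}
The next lemma is an elementary relative of the continuation of Dirichlet series attached to polynomials; compare \cite{Es}.

\begin{lemma}\label{sec}
Fix an integer $N_0\geq1$. The distribution on $[0,1]^d$ given by the sum over integers
$$
\sum_{N_0<N_1<\dots<N_d}N_1^{-\delta_1}\cdots N_d^{-\delta_d}\ \phi\Bigl(\frac{N_0}{N_1},\dots,\frac{N_{d-1}}{N_d}\Bigr)
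$$
is meromorphic for $\delta\in\C^d$. Its poles lie on $\delta_a+\dots+\delta_d\in\Z_{\leq d-a+1}$ for $1\leq a\leq d$.
\end{lemma}

\begin{proof}
For $\phi\in C^\infty[0,1]$ put $F(v)=v^{-\delta}\phi(1/v)$. Then
$$
\sum_{N>N'}N^{-\delta}\phi(N'/N)=(N')^{1-\delta}\,\widetilde\phi(1/N'),\qquad
\widetilde\phi(\epsilon):=\epsilon\sum_{n\geq1}F(1+n\epsilon).
$$
With Bernoulli polynomials $B_b$, the Euler-Maclaurin formula gives
$$
\widetilde\phi(\epsilon)=\int_0^1v^{\delta-2}\phi(v)\,dv-\sum_{b=1}^M\frac{B_b(1)}{b!}\epsilon^bF^{(b-1)}(1)
-\frac{(-\epsilon)^M}{M!}\int_1^\infty B_M\Bigl(\Bigl\{\frac{v-1}\epsilon\Bigr\}\Bigr)F^{(M)}(v)\,dv.
$$
The first term is meromorphic, with poles in $\Z_{\leq1}$. We have $F^{(M)}(v)\ll\|\phi\|_{C^M}v^{-\Re\delta-M}$, and each $\epsilon$-derivative of the last term costs at most a factor $O(v/\epsilon^2)$. So the last term is holomorphic with values in $C^b[0,1]$ once $M>2b+2$ and $M>b+1-\Re\delta$. Hence $\phi\mapsto\widetilde\phi$ is a meromorphic family of continuous operators on $C^\infty[0,1]$.

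Apply this to the sum over $N_d$. Since $1/N_{d-1}$ is $1/N_0$ times the product of the first $d-1$ ratios, we are left with a sum of the same type. It has $d-1$ variables and last exponent $\delta_{d-1}+\delta_d-1$. The lemma follows by induction.
\end{proof}

\section{Distributions attached to tuples of cusps}

\subsection{Definitions and first properties}
By the \emph{initial domain} we mean the set where every $\Re\nu_{pq}>2$. Since $|c_{pq}|\geq1$, the series below are dominated there by products of Eisenstein series. All rearrangements are made in this domain.

Fix a nonempty $I\subseteq R$, a cusp $\cc$ and a total order $\prec$ on $I$. Consider tuples $g=(g_p)_{p\in I}$ with $g_p\in\G_\infty\bs\G_{\ca_p\cc}$ and $c_{g_p}\neq0$, and abbreviate $\xi_{g_p},\eta_{g_p},t_{g_p}$ to $\xi_p,\eta_p,t_p$. We require that $\xi_p<\xi_q$ whenever $p\prec q$. The weight of such a tuple is
\begin{equation}\label{w}
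\begin{split}
W_I(g)&=\prod_{p\in I}t_p^{\alpha_p}e(m_p\eta_p)\prod_{p<q\text{ in }I}|\xi_p-\xi_q|^{-\nu_{pq}}\\
&=\prod_{p\in I}|c_{g_p}|^{-\rho^I_p}e(m_p\eta_p)\prod_{p<q\text{ in }I}|c_{g_pg_q^{-1}}|^{-\nu_{pq}}.
\end{split}
\end{equation}
The two expressions agree because $c_{g_pg_q^{-1}}=c_{g_p}c_{g_q}(\xi_p-\xi_q)$. We call $\alpha_p$ and $\nu_{pq}$, for $p,q\in I$, the \emph{variables of $W_I$}. Summing over all these tuples defines a distribution on $(\R\times[0,\infty))^I$,
$$
D_I(\phi)=\sum_gW_I(g)\,\phi\bigl((\xi_p,t_p)_{p\in I}\bigr).
$$
Since $t_p\leq1$, no support condition in the $t_p$ is needed. Adding the same integer to every $\xi_p$ leaves $D_I$ unchanged.

Let $\mathcal H_I$ consist of the hyperplanes \eqref{h1} attached to subsets of $I$, together with the hyperplanes \eqref{h2} for which one block contains $\{0\}\cup(R\setminus I)$. Note that $\mathcal H_J\subseteq\mathcal H_I$ for $J\subseteq I$.

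\begin{prop}\label{dist}
For all $I$, $\cc$ and $\prec$, the distribution $D_I$ continues meromorphically to all $\nu$, with poles in $\mathcal H_I$.
\end{prop}

We use induction on $|I|$. For $I=\{p\}$, apply $\mu_{\alpha_p}$ to $e(m_p\eta)\sum_n\phi(\xi+n,t)$. From now until the end of \S\ref{step}, assume that $|I|\geq2$ and that the proposition holds for the proper subsets of $I$.

Call the set where all the $\xi_p$ coincide the \emph{diagonal}. Near a point off the diagonal we can split $I=I'\sqcup I''$ into nonempty parts with $\xi_p<\xi_q$ for all $p\in I'$, $q\in I''$. There $D_I$ is either zero or equal to
$$
\prod_{p\in I',\,q\in I''}(\xi_q-\xi_p)^{-\nu_{pq}}\cdot D_{I'}\otimes D_{I''}.
$$
Thus \emph{the proposition holds for the restriction of $D_I$ to the complement of the diagonal}.

\subsection{A covariant partition of unity}
Let $g=(g_p)_{p\in I}$ be matrices with pairwise non-proportional bottom rows. Let $z\in\H\cup\R$, with every $j(g_p,z)\neq0$. Define $\omega(g,z)\in\H$ to be a root of the positive definite quadratic
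\begin{equation}\label{q}
Q(X)=\sum_{p\in I}\frac{j(g_p,X)^2}{|j(g_p,z)|^2}.
\end{equation}
For $z=\infty$, replace $j(g_p,z)$ by $c_{g_p}$. The cocycle relation for $j$ gives
$$
\omega(gh^{-1},hz)=h\,\omega(g,z)\qquad(h\in\SL(2,\R)).
$$
Suppose that $z\neq\infty$. Let $J$ be the set of $q\in I$ with $c_{g_q}\neq0$, which omits at most one element of $I$. For $q\in J$ put
$$
v_q=\frac1{z-\xi_q}=|v_q|e^{-i\theta_q},\qquad 0\leq\theta_q\leq\pi.
$$
Then
\begin{equation}\label{im}
Q(X)=|I\setminus J|+\sum_{q\in J}|v_q|^2(X-\xi_q)^2,\qquad
(\Im\omega)^2=\frac{\min_{X\in\R}Q(X)}{\sum_{q\in J}|v_q|^2}.
\end{equation}
Taking $X=\Re z$ and $X=\xi_p$ respectively, we find
\begin{equation}\label{sep}
\Im\omega\leq\sqrt r\,\min_{q\in J}|z-\xi_q|,\qquad\text{and}\qquad
\Im\omega\leq\max_{p,q}|\xi_p-\xi_q|\quad\text{if }J=I.
\end{equation}

Choose $0<y_0<1/2$ with $Y>2y_0$ everywhere. Let $\chi\geq0$ be smooth, with $\chi(y)=0$ for $y\leq y_0$ and $\chi(y)=1$ for $y\geq2y_0$. Put
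$$
\Sigma(z)=\sum_\cd\sum_{h\in\G_\infty\bs\sigma_\cd^{-1}\G}\chi(\Im hz)\geq1,\qquad
\chi_\cd(z)=\frac{\chi(y)}{\Sigma(\sigma_\cd z)}.
$$
Each $\chi_\cd$ is smooth and has period $1$. It vanishes for $y\leq y_0$ and equals $1$ for $y\geq1/y_0$. Moreover
\begin{equation}\label{pu}
\sum_\cd\sum_{h\in\G_\infty\bs\sigma_\cd^{-1}\G}\chi_\cd(hz)=1.
\end{equation}

\subsection{Continuation of the seed}
Let $J$ be $I$, or $I$ with one element removed. Sum over the tuples that define $D_J$, for the cusp $\cd$ and a given order, to form
\begin{equation}\label{s}
S(z)=\sum_gW_J(g)\,\chi_\cd(\omega)\prod_{q\in J}|v_q|^{\rho_q^I}\cdot\Phi\bigl((|v_q|,\theta_q,t_q)_{q\in J}\bigr)\qquad(\Im z\geq0).
\end{equation}
Here $\omega$ is the root of the quadratic in \eqref{im}, and $\Phi$ is smooth on $([0,\infty)\times[0,\pi]\times[0,\infty))^J$. By \eqref{sep}, the cutoff $\chi_\cd(\omega)$ vanishes unless all $|v_q|\leq\sqrt r/y_0$. We extend it by zero to the case $z=\xi_q$. The function $\Phi$ may also depend holomorphically on the complex variables and smoothly on auxiliary real variables.

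\begin{lemma}\label{seed}
The sum $S$ continues meromorphically, with poles in $\mathcal H_I$. It has period $1$ in $z$, and is smooth in $z$ and the auxiliary variables on the closed half-plane $\Im z\geq0$.
\end{lemma}

\begin{proof}
Periodicity is clear, so we assume $|\Re z|\leq1$. Choose $\vartheta\in C_c^\infty(-1,1)$ with $\sum_n\vartheta(\xi-n)=1$. Insert the factor $\prod_q\vartheta(\xi_q-n_q)$ into \eqref{s} and sum over $(n_q)\in\Z^J$. Write $\xi_q=n_q+\zeta_q$, and set $n_0=0$ and $\xi_0=\zeta_0=z$.

\smallskip\noindent\emph{Division into cells.}
Fix a large integer $N_0$. List the $n_q$, for $q\in J\cup\{0\}$, in nondecreasing order. Call a gap between consecutive entries \emph{long} if it exceeds $N_0$. We divide $\Z^J$ into finitely many cells by prescribing the order of the $n_q$, which gaps are long, the lengths of the other gaps, and all equalities and inequalities among the long gaps. A cell is then parametrized by the distinct lengths $N_0<N_1<\dots<N_d$ of its long gaps. These gaps cut $J\cup\{0\}$ into \emph{clusters}.

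Put $\tau_a=N_{a-1}/N_a$. Then $1/N_a=\tau_1\cdots\tau_a/N_0$, and $N_b/N_a$ is a monomial in $\tau$ for $b\leq a$. If $p,q$ lie in different clusters and $N_a$ is the longest gap between them, it follows that
\begin{equation}\label{lam}
\xi_p-\xi_q=\pm N_a\Lambda_{pq}(\tau,\zeta).
\end{equation}
Here $\Lambda_{pq}$ is a polynomial with real part at least $1/2$ for $\tau\in[0,1]^d$. In particular, if $q$ is outside the cluster of $0$, then $|v_q|$ and $\theta_q$ are smooth functions of $(\tau,\zeta)$.

\smallskip\noindent\emph{The cutoff on a cell.}
We claim that $\chi_\cd(\omega)$ is also given by a smooth function of $(\tau,\zeta)$ for $\tau\in[0,1]^d$. There are three cases.

(A) \emph{The cluster of $0$ meets $J$.} By \eqref{lam}, the terms of $Q$ from the other clusters have smooth coefficients. The remaining terms are smooth where $z\neq\xi_q$, and they keep the leading coefficient positive. So $\Re\omega$ and $(\Im\omega)^2$ are smooth there. The cutoff vanishes when $\Im\omega\leq y_0$, and by \eqref{sep} it vanishes near $z=\xi_q$. It is therefore smooth.

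(B) \emph{The cluster of $0$ is $\{0\}$, and either $J\neq I$ or $J$ meets two clusters.} If $J\neq I$, then \eqref{im} gives $\Im\omega\geq(N_0-2)/\sqrt r$. If $J=I$, take $p$ with $|v_p|$ maximal and $q\in J$ in another cluster. These two terms alone give $Q(X)\geq\frac12|v_q|^2(\xi_p-\xi_q)^2$, and so
$$
\Im\omega\geq\frac1{\sqrt{2r}}\cdot\frac{|z-\xi_p|\,|\xi_p-\xi_q|}{|z-\xi_p|+|\xi_p-\xi_q|}\geq\frac{N_0-2}{2\sqrt{2r}}.
$$
For large $N_0$ the cutoff is identically $1$.

(C) \emph{The clusters are $\{0\}$ and $J=I$.} Since $\chi_\cd$ has period $1$, we may translate $\omega$ by $-n_p$ for a fixed $p\in I$. It becomes the root of
$$
\sum_{q\in I}|\Lambda_{0q}|^{-2}\bigl(X-\zeta_q-(n_q-n_p)\bigr)^2.
$$
The differences $n_q-n_p$ are constant on the cell, and smoothness follows as in (A).

\smallskip\noindent\emph{Summation over a cell.}
A cell contributes nothing unless the order of its clusters is compatible with $\prec$. If it is compatible, factor $W_J$ into the weights $W_{J'}$, where $J'$ runs over the nonempty intersections of $J$ with clusters, and the powers of \eqref{lam}. The contribution of the cell takes the form
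\begin{equation}\label{cell}
\sum_{N_0<N_1<\dots<N_d}N_1^{-\delta_1}\cdots N_d^{-\delta_d}\ \mathcal D\bigl(F(\tau,z,\cdot)\bigr).
\end{equation}
Here $F$ is smooth, and entire in the complex variables. The distribution $\mathcal D$ is $\bigotimes_{J'}D_{J'}$, written in the variables $(\zeta_q,t_q)$. By translation invariance it does not depend on the $N_a$. If some $J'$ equals $I$, then by \eqref{sep} the function $F$ is supported at a fixed distance from the diagonal. So in every case $\mathcal D$ is meromorphic where it is used, with poles in $\mathcal H_I$.

Lemma \ref{sec} now continues \eqref{cell}. To locate the new poles, cut $J\cup\{0\}$ at the gaps of length at least $N_a$, and add $R\setminus I$ to the block of $0$. This gives a partition $\Pi$ with
$$
\delta_a+\dots+\delta_d=\nu(\Pi),\qquad |\Pi|\geq d-a+2.
$$
The new poles therefore lie in $\mathcal H_I$.
\end{proof}

\subsection{The induction step}\label{step}
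\begin{proof}[Proof of Proposition \ref{dist}]
By \eqref{pu}, we may insert
$$
1=\sum_\cd\sum_{h\in\G_\infty\bs\G_{\cd\cc}}\chi_\cd\bigl(h\,\omega(g,\infty)\bigr)
$$
into $D_I(\phi)$. The point $\omega(g,\infty)$ is the root of $\sum_p(X-\xi_p)^2$. So the term with $c_h=0$ multiplies $\phi$ by a smooth function that vanishes near the diagonal, and has already been continued.

For $c_h\neq0$, substitute $g_q=g'_qh$. The cutoff becomes $\chi_\cd(\omega(g',\eta_h))$. Let $J$ be the set of $q$ with $c_{g'_q}\neq0$, and put $v_q=1/(\eta_h-\xi'_q)$. By \eqref{bru},
\begin{equation}\label{ch}
\xi_q=\xi_h+t_hv_q,\qquad t_q=t_ht'_qv_q^2,\qquad\eta_q=\eta'_q-t'_qv_q\qquad(q\in J).
\end{equation}
If $I\setminus J=\{p\}$ then $g_p=h$. In both cases, the second form of \eqref{w} gives
\begin{equation}\label{chw}
W_I(g)=t_h^{\alpha_I}\,W_J(g')\prod_{q\in J}|v_q|^{\rho^I_q}e(-m_qt'_qv_q)\prod_{p\in I\setminus J}e(m_p\eta_h).
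\end{equation}
Tuples with some $\xi'_q=\eta_h$ do not arise, but the cutoff vanishes on them anyway. The order of the $\xi_p$ is determined by the order of the $\xi'_q$ and the signs of the $v_q$. These signs are detected by the smooth functions $(1\pm\cos\theta_q)/2$, and $v_q=|v_q|\cos\theta_q$.

It follows that the sum over $g'$ equals $t_h^{\alpha_I}F_\cd(\xi_h,\eta_h,t_h)$, where $F_\cd(\xi,\eta,t)$ is a finite sum of functions $S(\eta)$ and $e(m_p\eta)S(\eta)$ as in \eqref{s}, with auxiliary variables $\xi$ and $t$. By Lemma \ref{seed}, $F_\cd$ is smooth on $\R\times\R/\Z\times[0,1]$ and meromorphic with poles in $\mathcal H_I$. By \eqref{cell} it depends continuously on $\phi$. It has compact support in $\xi$, because the cutoff bounds the $v_q$. The sum over $h$ is therefore
$$
\mu_{\alpha_I}\Bigl(\sum_{n\in\Z}F_\cd(\xi+n,\eta,t)\Bigr),
$$
and Corollary \ref{mu} completes the induction.
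\end{proof}

\subsection{Two sums without a cutoff}
Let $J\subseteq R$ be nonempty, and let $\rho_q$ for $q\in J$ be complex variables independent of those of $W_J$. For $y>0$ and $\phi_q\in C_c^\infty(\R)$, sum over the tuples of $D_J$ to form
\begin{align}
G(z)&=\sum_gW_J(g)\prod_{q\in J}(z-\xi_q)^{-\rho_q}\,e\Bigl(\frac{-m_qt_q}{z-\xi_q}\Bigr),\label{g1}\\
G_\phi(\xi,x,y)&=\sum_gW_J(g)\prod_{q\in J}(x-\xi_q)_+^{-\rho_q}\,\phi_q\Bigl(\xi+\frac y{x-\xi_q}\Bigr).\label{g2}
\end{align}
In \eqref{g2} only tuples with every $\xi_q<x$ contribute, and $\xi$ is kept in a compact set.

\begin{lemma}\label{nocut}
Both sums continue meromorphically in all the complex variables, and $G$ has an expansion $G(z)=\sum_{l\geq1}A(l)e(lz)$. Moreover:
\begin{enumerate}
\item On each bounded set of the complex variables, both are $O(y^{-C})$ as $y\to0$, for some $C$.
\item Fix $M$ and a bounded set of the variables of $W_J$. If every $\Re\rho_q$ is sufficiently negative, both are meromorphic with values in functions of class $C^M$ up to $y=0$.
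\end{enumerate}
\end{lemma}

\begin{proof}
Use the cells from the proof of Lemma \ref{seed}, reading $x$ for $z$ in the case of \eqref{g2}. We again reach \eqref{cell}, and now every $D_{J'}$ is known to be meromorphic. The factors with $q$ outside the cluster of $0$ contribute powers of the $N_a$ and functions that are smooth up to $y=0$.

A factor with $q$ in the cluster of $0$ does not involve $\tau$. Its derivatives of order $b$ are $O(|z-\xi_q|^{-\Re\rho_q-2b})$, and $|z-\xi_q|\gg y$ on its support. The order of $\mathcal D$ is locally bounded and is independent of the $\rho_q$. This gives the continuation, together with (i) and (ii).

When the $\Re\rho_q$ are large and \eqref{g1} converges, $G$ is holomorphic, periodic and tends to $0$ as $y\to\infty$. The resulting form of its expansion persists under continuation.
\end{proof}

\section{Analytic continuation}

\subsection{The non-holomorphic series}
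\begin{proof}[Proof of Theorem \ref{nonhol}]
Insert \eqref{pu}, at the point $\omega(\g,z)$, into \eqref{nmp} and substitute $\g_p=g_ph$. This gives
\begin{equation}\label{top}
\mathcal P_k(z;\nu,\ell)=\sum_\cd\sum_{h\in\G_\infty\bs\sigma_\cd^{-1}\G}\ee(h,z)^{-k}\Im(hz)^{\alpha_R}\Theta_\cd(hz).
\end{equation}
Here $y^{\alpha_R}\Theta_\cd(z)$ is the sum \eqref{nmp}, taken over $g_p\in B\bs\G_{\ca_p\cd}$, with the extra factor $\chi_\cd(\omega(g,z))$.

Sort the terms of $\Theta_\cd$ by the set $J$ of indices with $c_{g_q}\neq0$ and by the order of the $\xi_q$. These data determine which choices of signs $\pm g_p$ make all the $c_{pq}$ positive. Put $\ell_r=k-\sum_{p<r}\ell_p$. For each such choice, the product of the factors involving $\ee$ is $\prod_{q\in J}e^{-i\ell_q\theta_q}$ times a constant that is entire in $\ell$. By \eqref{bru} and \eqref{w}, the other factors, apart from the cutoff, give
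$$
W_J(g)\prod_{q\in J}|v_q|^{s_q}e(-m_qt_qv_q)\prod_{p\in R\setminus J}e(m_pz).
$$
Therefore
\begin{equation}\label{th}
\Theta_\cd(z)=S_\cd(z)+\sum_{p:\ \ca_p=\cd}e(m_pz)S_p(z),
\end{equation}
where $S_\cd$ and $S_p$ are finite sums of series \eqref{s} for $I=R$, with $J=R$ and $J=R\setminus\{p\}$ respectively. By Lemma \ref{seed}, $\Theta_\cd$ is meromorphic and is smooth for $y\geq0$.

After conjugating $\G$, we may assume that $\sigma_\cc=1$ for some cusp $\cc$. One term of \eqref{top} has $c_h=0$. For each $\cd$, the others add up to $\mu_{\alpha_R}$ applied to the function of $(\xi,\eta,t)$ given by
$$
\sum_{\zeta\in z-\xi+\Z}\Bigl(\frac y{|\zeta|^2}\Bigr)^{\alpha_R}\Bigl(\frac\zeta{|\zeta|}\Bigr)^{-k}\Theta_\cd\Bigl(\eta-\frac t\zeta\Bigr).
$$
Lemma \ref{sec}, with $d=1$, continues the two tails of this sum. The only new poles are at $2\alpha_R\in\Z_{\leq1}$. Corollary \ref{mu} now gives the continuation of $\mathcal P_k$, with the stated poles.

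It remains to prove convergence on $\Omega$. Up to a locally bounded factor, the terms are majorized by those with $k=0$, $\ell=0$, all $m_p=0$ and $\nu$ replaced by $\Re\nu$. So let $\nu\in\Omega$ be real, and add $v\geq0$ to each of its coordinates. The majorant becomes a general Dirichlet series in $v$ with positive coefficients, convergent for large $v$. The ray stays in $\Omega$, so this series has no singularity at any $v\geq0$. By Landau's theorem it converges at $v=0$. The convergence is locally uniform, because each term is convex in real $\nu$, and $\Im\g z\asymp\Im\g z'$ uniformly in $\g$ for $z,z'$ in a compact set.
\end{proof}

\subsection{The holomorphic series}
\begin{proof}[Proof of Theorem \ref{hol}]
Take $s_p=k/r$ and let the other $\nu_{pq}$ be large. This point lies in $\Omega\cap V_k$, since $k/2>1$ and $k-k/r>1$. Theorem \ref{nonhol} therefore gives the convergence of $\po_k$ and, by restriction, its continuation to $V_k$.

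Near the point just chosen, $\po_k$ is holomorphic in $z$ and has weight $k$. At any cusp, its terms are majorized by $\prod c_{pq}^{-\Re\nu_{pq}}\prod|j(g_p,z)|^{-\Re s_p}$. This decreases to $0$ as $y\to\infty$, since at most one $c_{g_p}$ vanishes. By dominated convergence, $\po_k\in S_k(\G)$. Choose points $z_b$ and forms $f_b$ such that $f=\sum_bf(z_b)f_b$ for all $f\in S_k(\G)$. This finite identity for $\po_k$ persists under continuation, so $\po_k$ is meromorphic with values in $S_k(\G)$.

Now let $\mathcal L$ be a hyperplane of $V_k$ that is not allowed in the statement. Restrict all functions to a transversal line through a generic point of $\mathcal L$. We must show that the polar coefficients of $\po_k$ at that point vanish. Since $\Theta_\cd$ is bounded for bounded $y$, the sum in \eqref{top} converges whenever $\Re\alpha_R>1$. So throughout $V_k$,
\begin{equation}\label{toph}
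\po_k=\sum_\cd\sum_{h\in\G_\infty\bs\sigma_\cd^{-1}\G}\Theta_\cd|_kh.
\end{equation}

Consider the cells of $S_\cd$ and $S_p$ in \eqref{th}. The distributions $\mathcal D$ are built from the $D_J$ with $J\neq R$, so they have only allowed poles. A pole along $\mathcal L$ must then come from Lemma \ref{sec}, for a partition having $\{0\}$ as a block. This excludes cells of type (A). Cells of type (C) have $d=1$ and $\delta_1=k>1$, and give no such pole either.

On a cell of type (B) the cutoff is $1$. The summand depends on $z$ only through the holomorphic function $\prod_q(z-\xi_q)^{-s_q}e(-m_qt_qv_q)$. Let $N_a$ be the shortest gap adjacent to $n_0$. Differentiating $M$ times in $z$ multiplies the summand by $N_a^{-M}$ times a smooth function, and so replaces $\delta_a$ by $\delta_a+M$. The sums $\delta_b+\dots+\delta_d$ whose partitions have $\{0\}$ as a block are exactly those with $b\leq a$. Hence, for large $M$, the $M$-th derivative has no pole along $\mathcal L$. The polar coefficients of $S_\cd$ and $S_p$ are thus polynomials in $z$. Being periodic, they are constants.

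Removing the cutoff from $S_p$ gives a combination of series \eqref{g1} with $\rho_q=s_q$. It has the same cells of type (B) as $S_p$, and hence the same polar coefficients. By Lemma \ref{nocut} its constant Fourier coefficient is zero. So $S_p$ has no pole along $\mathcal L$.

By \eqref{th} and \eqref{toph}, each polar coefficient of $\po_k$ is now a linear combination of the holomorphic Eisenstein series $\sum_h1|_kh$ at the cusps $\cd$. It is also a cusp form, and so it is zero.
\end{proof}

\section{Inner products with cusp forms}

\subsection{Unfolding}
Let $J=\{1,\dots,r-1\}$. Form $G(z)=\sum A(l)e(lz)$ as in \eqref{g1}, with the cusp $\ca_r$, the order $\xi_1>\dots>\xi_{r-1}$ and $\rho_q=s_q$.

\begin{prop}\label{unf}
Let $f\in S_k(\G)$ and $\nu\in V_k$. If the variables of $W_J$ lie in a bounded set and $\Re s_1,\dots,\Re s_{r-1}$ are sufficiently negative, then
$$
\langle\po_k(\cdot;\nu),f\rangle=\frac{2\G(k-1)}{(4\pi)^{k-1}}\sum_{l\geq1}\frac{A(l)\,\overline{a_{f,\ca_r}(l+m_r)}}{(l+m_r)^{k-1}}.
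$$
\end{prop}

\begin{proof}
In \eqref{nmp}, take $\ell_q=s_q$ and write $\g_r=h$ and $\g_q=g_qh$. The positivity conditions become $c_{g_q}>0$ and $\xi_1>\dots>\xi_{r-1}$. So in the initial domain,
\begin{equation}\label{unf1}
\mathcal P_k(z;\nu,\ell)=2\sum_{h\in\G_\infty\bs\sigma_{\ca_r}^{-1}\G}\ee(h,z)^{-k}\Im(hz)^{\alpha_R}e(m_rhz)G(hz).
\end{equation}
The variables of $W_J$, together with $s_1,\dots,s_{r-1}$ and $\alpha_R$, form a system of coordinates, and $G$ does not involve $\alpha_R$. Take an arbitrarily large ball in the coordinates other than $\alpha_R$. By Lemma \ref{nocut}(i), the right side of \eqref{unf1} converges on this ball for large $\Re\alpha_R$, so the identity holds there. On the part of the ball where Lemma \ref{nocut}(ii) applies with $M=2$, the function $G$ is bounded. There the identity extends to $\Re\alpha_R>1$, and we may set $\alpha_R=k/2$. Since $A(l)\ll l^{-2}$, the usual unfolding may be done term by term.
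\end{proof}

We also need the formulas of Lipschitz and Hurwitz, in which the left sides are continued from $\Re\varrho>1$:
\begin{align}
\sum_{n\in\Z}(z+n)^{-\varrho}&=\frac{(-2\pi i)^\varrho}{\G(\varrho)}\sum_{l\geq1}l^{\varrho-1}e(lz)&&(z\in\H),\label{lip}\\
\sum_{n\in\Z}(x+n)_+^{-\varrho}&=\G(1-\varrho)\sum_{l\neq0}(2\pi il)^{\varrho-1}e(lx)&&(\Re\varrho<0).\label{hur}
\end{align}

\subsection{The case of two cusps}
\begin{proof}[Proof of Theorem \ref{two}]
For $r=2$, the set $\Omega\cap V_k$ is the region in (i). The allowed hyperplanes \eqref{h2} are $2\alpha_1\in\Z_{\leq1}$ and $2\alpha_2\in\Z_{\leq1}$, which already occur in \eqref{h1}. So Theorem \ref{hol} gives (i), apart from the necessity of the conditions. With $\g_2$ fixed, the terms have size $\asymp t_g^{\Re\alpha_1}|\g_2z-\xi_g|^{-\Re s}$, where $g=\g_1\g_2^{-1}$. Their sum converges only if $\Re s>1$ and $\Re\alpha_1>1$. Fixing $\g_1$ gives the other two conditions.

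For (ii), expand the exponential in \eqref{g1} and apply \eqref{lip}. For $\Re s,\Re\alpha_1>1$ we get
$$
A(l)=(-2\pi i)^sl^{s-1}\sum_{b\geq0}\frac{(-4\pi^2ml)^b}{b!\,\G(s+b)}Z_{\ca\cb}(m,l;\alpha_1+b).
$$
This series converges locally uniformly away from its poles, so the formula holds everywhere. Proposition \ref{unf} gives \eqref{twof}.

The substitution $(\g_1,\g_2)\mapsto(-\g_2,\g_1)$ preserves $c_{12}$ and replaces $j(\g_1,z)/j(\g_2,z)\in\H$ by its negative reciprocal. Hence $\po_{\cb\ca}(k-s,w;n,m)=e^{\pi is}\po_{\ca\cb}(s,w;m,n)$, which is \eqref{fe1}.

For \eqref{fe2}, put $X_{\ca\cb}(l,\alpha)=(\pi l)^\alpha Z_{\ca\cb}(0,l;\alpha)/\G(\alpha)$. Comparing $l$-th Fourier coefficients at $\cb$ in the functional equation of $E_\ca$ gives
$$
X_{\ca\cb}(l,\alpha)=\sum_\cc\varphi_{\ca\cc}(\alpha)X_{\cc\cb}(l,1-\alpha).
$$
By \eqref{twof}, the inner product $\langle\po^*_{\ca\cb}(s,w;0,n),f\rangle$ is a constant times
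$$
\frac{2^{s+w}\G(k-s)\G(k-w)}{\G(\alpha_2)}\sum_{l\geq1}\frac{\overline{a_{f,\cb}(l+n)}\,(\pi l)^{(s+w-1)/2}}{l\,(l+n)^{k-1}}X_{\ca\cb}(l,\alpha_1).
$$
Interchanging $s$ and $w$ replaces $\alpha_1$ by $1-\alpha_1$ and changes nothing else. This proves \eqref{fe2} when $s-w$ is bounded and $\Re s$ is very negative, and hence everywhere.
\end{proof}

By \eqref{resz}, when $m\geq1$ the residue of \eqref{twof} at a cuspidal parameter $\alpha_1=\lambda$ is
$$
\frac{2\G(k-1)(-2\pi i)^s\kappa(\lambda)}{(4\pi)^{k-1}\G(s)\,m^{\lambda-1/2}}
\sum_{u\in\mathcal U(\lambda)}\frac{\overline{a_{u,\ca}(m)}}{\langle u,u\rangle}
\sum_{l\geq1}\frac{a_{u,\cb}(l)\,\overline{a_{f,\cb}(l+n)}}{l^{\lambda+1/2-s}(l+n)^{k-1}}.
$$
The inner sum is a Rankin-Selberg convolution for $n=0$. For $n\geq1$ it is a shifted convolution similar to those studied in \cite{HL}. If $\G=\SL(2,\Z)$, $m=1$ and $a_f(n+1)\neq0$, the coefficient with $l=1$ is nonzero. In that case every cuspidal parameter gives a genuine polar line, in contrast with \eqref{de}.

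\subsection{Iterated residues}
\begin{proof}[Proof of Theorem \ref{prod}]
Write $D_q$ for $D_{\{1,\dots,q\}}$ with the order $\xi_1>\dots>\xi_q$, applied to functions of the $\xi_p$ alone. Let $\mathrm{Res}^{(q)}$ denote the residue at $\beta_q=\lambda_q$, followed by those at $\beta_{q-1}=\lambda_{q-1},\dots,\beta_2=\lambda_2$. For $q=1$ it is the identity. We show by induction on $q\leq r-1$ that the poles involved are at most simple and that
\begin{equation}\label{ind}
\mathrm{Res}^{(q)}D_q(\phi)=\sum_{n\in\Z}C_q(n)\int_\R\phi(\xi,\dots,\xi)\,e(n\xi)\,d\xi,
\end{equation}
with coefficients $C_q(n)$ of polynomial growth. For $q=1$ this holds with $C_1(n)=Z(0,n;\alpha_1)$. Ramanujan's formula gives, for $n\neq0$,
\begin{equation}\label{c1}
C_1(n)=\frac{|n|^{1/2-\beta_1}a_{u_1}(n)}{\zeta(2\alpha_1)},\qquad
a_{u_1}(n):=|n|^{\alpha_1-1/2}\sum_{0<b\mid n}b^{1-2\alpha_1}.
\end{equation}

Let $2\leq q\leq r$, and suppose that \eqref{ind} holds for $q-1$. Put $J=\{1,\dots,q-1\}$ and $I=J\cup\{q\}$. Form $G$ and $G_\phi$ with $\rho_p=\rho_p^I$, so that $\sum_{p\in J}\rho_p=\varrho_q$. The variables of $W_J$, these $\rho_p$ and $\beta_q$ are independent, and together they are equivalent to the variables of $W_I$.

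We first apply $\mathrm{Res}^{(q-1)}$ to $G$ and $G_\phi$, cell by cell. For $q\geq3$, a cell that divides $J$ among several clusters has no pole along $\beta_{q-1}=\lambda_{q-1}$. Indeed, it only involves the $D_{J'}$ with $J'\neq J$ and the hyperplanes of Lemma \ref{sec}, whereas $\lambda_{q-1}$ is not real. The other cells apply $D_{q-1}$ to a test function whose poles involve only $\varrho_q$. On the diagonal, these test functions together form the full sum over integer translates. So \eqref{ind}, \eqref{lip} and \eqref{hur} give, for sufficiently negative $\Re\rho_p$,
\begin{align}
\mathrm{Res}^{(q-1)}G(z)&=\frac{(-2\pi i)^{\varrho_q}}{\G(\varrho_q)}\sum_{l\geq1}C_{q-1}(l)\,l^{\varrho_q-1}e(lz),\label{r1}\\
\mathrm{Res}^{(q-1)}G_\phi(\xi,x,0)&=\G(1-\varrho_q)\prod_{p\in J}\phi_p(\xi)\sum_{l\neq0}C_{q-1}(l)(2\pi il)^{\varrho_q-1}e(lx).\label{r2}
\end{align}

Now let $q\leq r-1$. Products $\phi=\prod_{p\in I}\phi_p(\xi_p)$ span a dense space of test functions, so it suffices to prove \eqref{ind} for these. In $D_q(\phi)$, put $h=g_q$ and $g_p=g_p'h$. By \eqref{ch}, the order condition becomes $\eta_h>\xi'_1>\dots>\xi'_{q-1}$. Then \eqref{chw} gives
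$$
D_q(\phi)=\sum_{h\in\G_\infty\bs\G,\ c_h\neq0}t_h^{\beta_q}\,\phi_q(\xi_h)\,G_\phi(\xi_h,\eta_h,t_h).
$$
As in the proof of Proposition \ref{unf}, Lemma \ref{nocut}(i) extends this to any ball in the other variables, provided $\Re\beta_q$ is large. Choose $M$ greater than the order of $\mu_\beta$ along a path from the half-plane $\Re\beta>1$ to $\lambda_q$. For sufficiently negative $\Re\rho_p$, Lemma \ref{nocut}(ii) shows that
$$
D_q(\phi)=\mu_{\beta_q}\Bigl(\sum_{n\in\Z}\phi_q(\xi+n)\,G_\phi(\xi+n,\eta,t)\Bigr)
$$
along the whole path. Since $G_\phi$ does not involve $\beta_q$, the pole at $\lambda_q$ is at most simple, and its residue only involves $t=0$. Taking the remaining residues with \eqref{r2}, we obtain \eqref{ind} with $C_q(0)=0$ and
$$
C_q(n)=\G(1-\varrho_q)\sum_{l\neq0}C_{q-1}(l)(2\pi il)^{\varrho_q-1}\Res_{\alpha=\lambda_q}Z(l,n;\alpha).
$$
Insert \eqref{resz} and combine the terms $l$ and $-l$, noting that the $a_{u_q}(l)$ are real. The total exponent of $|l|$ is $(\frac12-\beta_{q-1})+(\varrho_q-1)+(\frac12-\beta_q)=-\alpha_q$. Starting from \eqref{c1}, the recursion therefore gives
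\begin{equation}\label{cq}
C_q(n)\prod_{p=1}^q\zeta(2\alpha_p)=|n|^{1/2-\beta_q}\sum_{u_2,\dots,u_q}a_{u_q}(n)\prod_{p=2}^q\mathcal G_p\,L(u_{p-1}\times u_p,\alpha_p).
\end{equation}
The Rankin-Selberg $L$-functions are meromorphic. So \eqref{ind} and \eqref{cq}, proved on a nonempty open set, hold identically. This completes the induction.

Finally, insert \eqref{r1} with $q=r$ into Proposition \ref{unf}, and use \eqref{cq}, or \eqref{c1} if $r=2$. The sum over $l$ gives $L(u_{r-1}\times u_r,\alpha_r)/\zeta(2\alpha_r)$. A comparison of Euler products shows that
$$
L(u_1\times u_2,\alpha_2)=L(u_2,\alpha_2+\alpha_1-\tfrac12)\,L(u_2,\alpha_2-\alpha_1+\tfrac12),
$$
and \eqref{prodf} follows.

To see that it is not identically zero, note that $\alpha_1,\dots,\alpha_r$ remain independent when $\beta_2,\dots,\beta_r$ are fixed. Divide the right side of \eqref{prodf} by its prefactor and by the factors $\kappa(\lambda_q)\G(1-\varrho_q)(2\pi)^{\varrho_q-1}$. Add $4N$ to each of $\alpha_2,\dots,\alpha_r$, and let the integer $N$ tend to infinity. All the $L$-functions tend to $1$, and the limit is
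$$
\sum_{u_2,\dots,u_{r-1}}\ \prod_{q=2}^{r-1}\frac{e^{\pi i(\varrho_q-1)/2}+\epsilon_{u_{q-1}}\epsilon_{u_q}e^{-\pi i(\varrho_q-1)/2}}{\langle u_q,u_q\rangle}.
$$
This trigonometric polynomial is not zero, because the coefficient of $\prod_qe^{\pi i(\varrho_q-1)/2}$ is positive.
\end{proof}

We have not shown that every hyperplane allowed by Theorems \ref{hol} and \ref{nonhol} is polar. Determining all the residues, and finding a full spectral expansion of $\mathcal P_k$ for a general group, remain open.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Bo} D. Borthwick, \emph{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Birkh\"auser, 2016.
\bibitem{BN} K. Bringmann and C. Nazaroglu, Depth two mock modularity by Eisenstein series coupling, arXiv:2607.00643.
\bibitem{CKZ} Y. Choie, W. Kohnen and Y. Zhang, Simultaneous nonvanishing of the products of $L$-functions associated to elliptic cusp forms, arXiv:2002.00096.
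\bibitem{CZ} Y. Choie and Y. Zhang, Kernels for products of Hilbert $L$-functions, arXiv:1905.02539.
\bibitem{CdV} Y. Colin de Verdi\`ere, Une nouvelle d\'emonstration du prolongement m\'eromorphe des s\'eries d'Eisenstein, \emph{C. R. Acad. Sci. Paris} 293 (1981).
\bibitem{D} N. Diamantis, Kernels of $L$-functions and shifted convolutions, \emph{Proc. Amer. Math. Soc.} 148 (2020), 5059--5070.
\bibitem{DO} N. Diamantis and C. O'Sullivan, Kernels for products of $L$-functions, \emph{Algebra Number Theory} 7 (2013), 1883--1917; arXiv:1009.1067.
\bibitem{Es} D. Essouabri, Singularit\'es des s\'eries de Dirichlet associ\'ees \`a des polyn\^omes de plusieurs variables et applications en th\'eorie analytique des nombres, \emph{Ann. Inst. Fourier} 47 (1997).
\bibitem{Fa} J. D. Fay, Fourier coefficients of the resolvent for a Fuchsian group, \emph{J. Reine Angew. Math.} 293/294 (1977).
\bibitem{GZ} L. Guillop\'e and M. Zworski, Upper bounds on the number of resonances for non-compact Riemann surfaces, \emph{J. Funct. Anal.} 129 (1995).
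\bibitem{He} K. Hepp, Proof of the Bogoliubov-Parasiuk theorem on renormalization, \emph{Comm. Math. Phys.} 2 (1966).
\bibitem{HL} J. Hoffstein and M. Lee, Shifted multiple Dirichlet series, arXiv:1412.5917.
\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem{MS} S. D. Miller and W. Schmid, The Rankin-Selberg method for automorphic distributions, arXiv:math/0605783.
\bibitem{R} R. A. Rankin, The scalar product of modular forms, \emph{Proc. London Math. Soc.} (3) 2 (1952).
\bibitem{Se} A. Selberg, On the estimation of Fourier coefficients of modular forms, \emph{Proc. Sympos. Pure Math.} 8, Amer. Math. Soc., 1965.
\bibitem{SC} M. Stoll and J. E. Cremona, On the reduction theory of binary forms, \emph{J. Reine Angew. Math.} 565 (2003).
\bibitem{Za} D. Zagier, Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields, in \emph{Modular functions of one variable VI}, Lecture Notes in Math. 627, Springer, 1977.
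\bibitem{ZZ} M. Zhang and Y. Zhang, Hilbert Poincar\'e series and kernels for products of $L$-functions, arXiv:2401.01282.
\end{thebibliography}
}

\end{document}
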